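\documentclass[11pt]{amsart}
\usepackage[hmargin=0.9in,height=8.6in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assum}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hV}{\widehat{V}_B}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\lev}{L\'{e}vy }

\begin{document}
\title[Endogenous bankruptcy under a general L\'evy process]{Endogenous bankruptcy under a general L\'evy process: Optimality among all stopping times and uniqueness of the equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
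\maketitle

\begin{abstract}
We solve the endogenous bankruptcy problem in the Leland-Toft model with exponential maturity profile for an arbitrary \lev process, observed either continuously or at the epochs of an independent renewal process. The optimal barrier is given by one equation in the Wiener-Hopf factors. It is optimal among all stopping times that respect limited liability, and not only among barriers. Under a non-degeneracy condition, we show that it is also the unique equilibrium of the game between shareholders and bondholders, for every recovery rate, except in an explicit range of parameters where uniqueness fails. This answers a conjecture of D\'ecamps and Villeneuve. We also obtain a unique optimal leverage for arbitrary positive jumps and negative jumps with a log-convex tail.

\medskip
\noindent AMS 2020 Subject Classifications: 60G40, 60G51, 91G40, 91G50
\end{abstract}

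\section{Introduction}

In the models of Leland \cite{Leland} and Leland and Toft \cite{LT}, a firm gains tax rebates from its debt and loses part of its assets at bankruptcy. The time of bankruptcy is chosen by the shareholders, who maximize the equity value under limited liability. When the debt is rolled over, this is not a standard optimal stopping problem, because the value of the firm and the value of the debt are discounted at different rates.

For asset values with jumps, the problem has been solved one class of processes at a time. Hilberink and Rogers \cite{HR}, Kyprianou and Surya \cite{KS} and Surya and Yamazaki \cite{SY} treated spectrally negative \lev processes, and Le Courtois and Quittard-Pinon \cite{LQ} treated stable processes. Chen and Kou \cite{CK} and Dao and Jeanblanc \cite{DJ} allowed exponential jumps in both directions. Palmowski et al.\ \cite{PPSY} introduced Poisson observations in the spectrally negative model. The work closest to ours is that of Mata L\'opez, P\'erez and Yamazaki \cite{MPY}, who solved the spectrally positive case under continuous and Poisson observations and proposed general two-sided jumps as an open problem. In these papers the optimization is over constant barriers.

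D\'ecamps and Villeneuve \cite{DV} asked, for the diffusion model, whether the restriction to barriers is justified. They formulated the problem as a game, in which bondholders price new debt by anticipating a bankruptcy policy, and related it to optimal stopping. They proved that there is a unique equilibrium in constant barriers, and that there is no other equilibrium if nothing is recovered at bankruptcy. The case of positive recovery was left as a conjecture.

In this paper, the logarithm of the asset value is any \lev process. It is observed continuously or at renewal times, which covers both Poisson observations and observations at fixed dates. The tax rebate is any bounded non-decreasing function of the asset value. Our results are as follows.
\begin{enumerate}
\item We identify the optimal barrier $V_B^*$ and prove that it is optimal among all stopping times satisfying limited liability (Theorem \ref{thm:main}). No moment or regularity condition is needed.
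\item In the risk-neutral model, and under a non-degeneracy condition that cannot be dropped, we determine exactly when the equilibrium is unique (Theorem \ref{thm:eq}). All recovery rates are covered, as are history-dependent policies.
\item We solve the two-stage problem of choosing the face value of the debt when the negative jumps have a log-convex tail (Theorem \ref{thm:two}).
\end{enumerate}
The exceptional parameters in (2) form the range \eqref{window} below. There, never going bankrupt is feasible and strictly better than the barrier given by smooth or continuous fit. Theorems 1 and 2 of \cite{MPY} need a correction in this range; see Remark \ref{rem:window}.

The use of Wiener-Hopf factors in this model goes back to \cite{HR}. Writing a value function as the expectation of a monotone function of the running extremum is a known method in optimal stopping; see \cite{DLT,Mordecki,AK,LZ}. The monotonicity of the ladder potential in the discount rate, which we use in a probabilistic form, appears for spectrally negative processes in \cite{KS,SY}. Our first new step is to couple the infima for the two discount rates, so that the equity value becomes a functional of a single infimum. The second is to rewrite the shareholders' payoff so that it is monotone in the anticipated policy. The argument that follows is in the spirit of the monotone iterations used for time-inconsistent stopping, as in \cite{HZ}.

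The paper is organized as follows. Section \ref{sec:prelim} describes the model, and Section \ref{sec:opt} derives the optimal bankruptcy level. Section \ref{sec:eq} deals with equilibria and Section \ref{sec:two} with the two-stage problem. Section \ref{sec:ex} gives examples, one of which shows that the exponential maturity profile cannot be replaced by a fixed maturity. Section \ref{sec:final} concludes. The results we quote and two proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $(\Omega,\F,(\F_t)_{t\ge0},\Prob)$ satisfy the usual conditions, and let $X$ be a real $(\F_t)$-\lev process with $X_0=0$ and \lev measure $\Pi$. The set $\T$ of observation times is one of the following.
\begin{itemize}
\item[(C)] \emph{Continuous observations}: $\T=[0,\infty)$.
\item[(R)] \emph{Renewal observations}: $\T=\{0=T_0<T_1<\cdots\}$, where the $T_n$ are stopping times with i.i.d.\ increments in $(0,\infty)$, independent of $X$.
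\end{itemize}
A \emph{decision time} is a stopping time with values in $\T\cup\{\infty\}$. We assume \emph{regeneration}: at every decision time $\sigma$, on $\{\sigma<\infty\}$, the pair
\[
\big(X_{\sigma+\cdot}-X_\sigma,\ (\T-\sigma)\cap[0,\infty)\big)
\]
is independent of $\F_\sigma$ and has the law of $(X,\T)$. This holds for the natural filtration and for its enlargements by independent randomness.

We write $\E_\sigma=\E[\,\cdot\,|\F_\sigma]$. Statements made at a time $\sigma$ hold almost surely on $\{\sigma<\infty\}$. We set $\inf\emptyset=\infty$, and discounted payments at time $\infty$ are zero. By regeneration, a result proved at time $0$ holds at any decision time $\sigma$, conditionally on $\F_\sigma$ and with time measured from $\sigma$.

\subsection{Formulation of the Leland-Toft model}
The asset value is $V_t=Ve^{X_t}$ with $V>0$, and the interest rate is $r>0$. The debt has total face value $P>0$ and coupon rate $\rho>0$. It matures at rate $m>0$ and is replaced by new debt with the same exponential maturity profile. A fraction $\eta\in[0,1]$ of the assets is lost at bankruptcy. We put
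\[
q:=r+m,\qquad c:=(\rho+m)P.
\]
Tax rebates accrue at rate $k(V_t)$, where $k:(0,\infty)\to[0,\infty)$ is bounded, non-decreasing and right-continuous, and $k_0:=k(0+)$. The model of \cite{MPY} has $k(v)=\kappa\rho P\mathbf 1_{\{v\ge V_T\}}$, with tax rate $\kappa>0$ and cutoff $V_T\ge0$.

Suppose that bankruptcy occurs at a decision time $\tau$. As in \cite{HR,MPY}, the debt, firm and equity values at a stopping time $\sigma$ are, on $\{\sigma\le\tau\}$,
\begin{align*}
\D_\sigma(\tau)&:=\E_\sigma\Big[\int_\sigma^\tau e^{-q(t-\sigma)}c\,dt+(1-\eta)e^{-q(\tau-\sigma)}V_\tau\Big],\\
\V_\sigma(\tau)&:=V_\sigma+\E_\sigma\Big[\int_\sigma^\tau e^{-r(t-\sigma)}k(V_t)\,dt-\eta e^{-r(\tau-\sigma)}V_\tau\Big],\\
\Eq_\sigma(\tau)&:=\V_\sigma(\tau)-\D_\sigma(\tau)\in[-\infty,\infty).
\end{align*}
For a barrier $b\ge0$, let
\[
\tau_b:=\inf\{t\in\T:V_t<b\},
\]
so that $\tau_0=\infty$. We write $\D(V;b)$, $\V(V;b)$ and $\Eq(V;b)$ for the time-zero values under $\tau_b$. They are finite because $V_{\tau_b}\le b$.

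\begin{mydef}[Limited liability]
A barrier $b$ is \emph{feasible} if $\Eq(V;b)\ge0$ for all $V>0$. A decision time $\tau$ is \emph{admissible} if $\Eq_\sigma(\tau)\ge0$ on $\{\sigma<\tau\}$ for every decision time $\sigma$.
\end{mydef}

We have $\Eq_\sigma(\tau_b)=\Eq(V_\sigma;b)$ on $\{\sigma<\tau_b\}$, so $\tau_b$ is admissible whenever $b$ is feasible. The problem of \cite{MPY} is to maximize the equity value over feasible barriers. We maximize it over all admissible times.

\section{Optimal bankruptcy level}\label{sec:opt}

\subsection{Fluctuation identities}
Let $\ee_r$ and $\ee_m$ be exponential variables with rates $r$ and $m$, independent of each other and of $\F_\infty$. Then $\ee_q:=\ee_r\wedge\ee_m$ is exponential with rate $q$. For $p\in\{r,q\}$ define
\[
I_p:=\inf\{X_t:t\in\T,\ t\le\ee_p\},\qquad S_p:=X_{\ee_p}-I_p .
\]
To compare $I_r$ with $I_q$, we introduce
\[
Z:=\inf\{X_t-I_q:t\in\T,\ \ee_m\le t\le\ee_r\},\qquad Y:=X_{\ee_r}-I_q,\qquad J:=Z\wedge0 .
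\]
Note that $Z=\infty$ when $\ee_r<\ee_m$, and that
\begin{equation}\label{coupling}
I_r=I_q+J,\qquad Y=J+S_r .
\end{equation}
Finally, define a measure on $(0,\infty)\times\mathbb R$ by
\[
\mu(dt,dy):=\begin{cases}t^{-1}\Prob(X_t\in dy)\,dt&\text{in case (C)},\\[2pt] \sum_{n\ge1}n^{-1}\Prob(T_n\in dt,\ X_{T_n}\in dy)&\text{in case (R)}.\end{cases}
\]
The next lemma follows from the Wiener-Hopf factorization and is proved in Appendix \ref{app:WH}.

\begin{lemma}\label{lem:WH}
\begin{enumerate}[(i)]
\item For $p\in\{r,q\}$, the variables $I_p$ and $S_p$ are independent, and
\begin{equation}\label{spitzer}
\E[e^{\theta I_p}]=\exp\Big(\int_{\{y<0\}}e^{-pt}(e^{\theta y}-1)\,\mu(dt,dy)\Big),\qquad\theta\ge0 .
\end{equation}
\item $I_q$ is independent of $(Z,Y)$, and $J$ is independent of $S_r$.
\item The constant $w:=\Prob(J=0)$ lies in $[r/q,1]$, and
\begin{equation}\label{w}
w=\lim_{\theta\to\infty}\frac{\E[e^{\theta I_r}]}{\E[e^{\theta I_q}]}=\exp\Big(-\int_{\{y<0\}}(e^{-rt}-e^{-qt})\,\mu(dt,dy)\Big).
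\end{equation}
\item If $\mu(\{y=0\})=0$, then $\Prob(Z=0)=0$.
\end{enumerate}
\end{lemma}

We will often use that $\{\ee_p<\tau_b\}=\{Ve^{I_p}\ge b\}$ almost surely. Right-continuity of the paths also gives
\begin{equation}\label{pos}
\Prob(Ve^{I_q}>b)>0,\qquad V>b .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $b\ge0$, let $h$ be non-decreasing and bounded below on $\{v>0:v\ge b\}$, and put $u(v):=\E[h(ve^{I_q});ve^{I_q}\ge b]$. Then, for every decision time $\tau\le\tau_b$,
\[
u(V)-\E_0[e^{-q\tau}u(V_\tau);\tau<\tau_b]\le\E_0[h(Ve^{I_q});\ee_q<\tau].
\]
\end{lemma}
\begin{proof}
Let $\underline V:=\inf\{V_t:t\in\T,\ \tau\le t\le\ee_q\}$. By regeneration and lack of memory, the subtracted term equals $\E_0[h(\underline V);\tau<\ee_q<\tau_b]$. On this event $b\le Ve^{I_q}\le\underline V$, so that $h(\underline V)\ge h(Ve^{I_q})$. Since $u(V)=\E_0[h(Ve^{I_q});\ee_q<\tau_b]$, the claim follows.
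\end{proof}

\subsection{Expressions for the firm/debt/equity values}
We split the equity value as $\Eq=A+B$, where
\[
A(V;b):=\V(V;b)-(1-\eta)V,\qquad B(V;b):=(1-\eta)V-\D(V;b).
\]
For $v>0$ define
\[
a(v):=\frac{\eta v}{\E[e^{I_r}]}+\frac1r\E[k(ve^{S_r})],\qquad \beta(v):=\frac{(1-\eta)v}{\E[e^{I_q}]}-\frac cq ,
\]
and, for $v\ge b$,
\[
H_b(v):=\beta(v)+\E[a(ve^J);ve^J\ge b].
\]

\begin{lemma}\label{lem:values}
For $V>0$ and $b\ge0$,
\begin{gather}
A(V;b)=\E[a(Ve^{I_r});Ve^{I_r}\ge b]\ge0,\qquad B(V;b)=\E[\beta(Ve^{I_q});Ve^{I_q}\ge b],\label{AB}\\
\Eq(V;b)=\E[H_b(Ve^{I_q});Ve^{I_q}\ge b].\label{equity}
\end{gather}
\end{lemma}
\begin{proof}
Let $p\in\{r,q\}$. On $\{\tau_b<\ee_p\}$, the infimum that defines $I_p$ may be taken over times $t\ge\tau_b$. Regeneration then gives $\E[Ve^{I_p};\tau_b<\ee_p]=\E[e^{-p\tau_b}V_{\tau_b}]\,\E[e^{I_p}]$, and hence
\[
V-\E[e^{-p\tau_b}V_{\tau_b}]=\frac{\E[Ve^{I_p};Ve^{I_p}\ge b]}{\E[e^{I_p}]}.
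\]
Moreover,
\[
\E\int_0^{\tau_b}e^{-qt}dt=\frac1q\Prob(Ve^{I_q}\ge b),\qquad \E\int_0^{\tau_b}e^{-rt}k(V_t)dt=\frac1r\E[k(Ve^{I_r+S_r});Ve^{I_r}\ge b].
\]
With Lemma \ref{lem:WH}(i), these identities give \eqref{AB}. To obtain \eqref{equity}, substitute $I_r=I_q+J$ in the formula for $A$, and use that $J\le0$ is independent of $I_q$.
\end{proof}

\subsection{Determining the optimal bankruptcy level}
Define
\begin{equation}\label{f}
f(v):=H_v(v)=\beta(v)+wa(v)=\Big(\frac{1-\eta}{\E[e^{I_q}]}+\frac{w\eta}{\E[e^{I_r}]}\Big)v+\frac wr\E[k(ve^{S_r})]-\frac cq .
\end{equation}
This function is right-continuous and strictly increasing on $(0,\infty)$, with $f(0+)=wk_0/r-c/q$ and $f(\infty)=\infty$. Our candidate is
\begin{equation}\label{VB}
V_B^*:=\begin{cases}\hV&\text{if }k_0/r<c/q,\\0&\text{if }k_0/r\ge c/q,\end{cases}\qquad\text{where}\quad \hV:=\inf\{v>0:f(v)\ge0\}.
\end{equation}
In the first case $\hV>0$. We write $\tau^*:=\tau_{V_B^*}$.

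\begin{lemma}\label{lem:H}
For every $b\ge0$, the function $H_b$ is strictly increasing and bounded below on $\{v>0:v\ge b\}$. Moreover, $H_b(b+)<0$ for $0\le b<V_B^*$, and $H_{V_B^*}\ge0$.
\end{lemma}
\begin{proof}
We have $H_b(v)=f(v)+\E[a(ve^J);J<0,\ ve^J\ge b]$, and $a$ is non-negative, non-decreasing and right-continuous. This gives the first assertion. It also shows that $H_b$ is right-continuous, so $H_b(b+)=H_b(b)=f(b)$ for $b>0$. By dominated convergence, $H_0(0+)=k_0/r-c/q$. The remaining assertions now follow from \eqref{VB}.
\end{proof}

\begin{remark}
For $b>0$, \eqref{equity} gives $\Eq(b;b)=\Prob(I_q=0)f(b)$, and $\Eq(V;b)/\Prob(Ve^{I_q}\ge b)\to f(b)$ as $V\downarrow b$. Hence $f(b)=0$ is the continuous fit condition when $\Prob(I_q=0)>0$. It is the smooth fit condition when the distribution function of $-I_q$ vanishes at $0$ and has a finite positive derivative there. It remains meaningful in all other cases.
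\end{remark}

\subsection{Optimality of $V_B^*$}
We show in turn that $\tau^*$ is admissible, that no admissible time exceeds it, and that nothing is gained by stopping before it.

\begin{prop}\label{prop:feas}
The barrier $V_B^*$ is feasible, and $\Eq(V;V_B^*)>0$ for $V>V_B^*$. No barrier $b<V_B^*$ is feasible.
\end{prop}
\begin{proof}
Combine \eqref{equity} and \eqref{pos} with Lemma \ref{lem:H}. For the last assertion, take $V>b$ with $H_b(V)<0$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $b\ge0$, let $\tau\le\tau_b$ be admissible, and let $\sigma$ be a decision time. On $\{\sigma\le\tau,\ \sigma<\tau_b\}$ we have $\V_\sigma(\tau)\le\V(V_\sigma;b)$ and
\begin{align}
\Eq_\sigma(\tau)&\le\Eq(V_\sigma;b)-\E_\sigma[e^{-q(\tau-\sigma)}\Eq(V_\tau;b);\tau<\tau_b]\label{key1}\\
&\le H_b(V_\sigma)\,\E_\sigma[1-e^{-q(\tau-\sigma)}].\label{key2}
\end{align}
\end{lemma}
\begin{proof}
We may take $\sigma=0$. Since $\Eq_0(\tau)\ge0$, all the expectations below are finite. Regeneration at $\tau$ gives
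\begin{align*}
\V(V;b)-\V_0(\tau)&=\E_0[e^{-r\tau}A(V_\tau;b);\tau<\tau_b],\\
\D_0(\tau)-\D(V;b)&=\E_0[e^{-q\tau}B(V_\tau;b);\tau<\tau_b].
\end{align*}
As $A\ge0$, the first expression is non-negative, and it does not increase when $e^{-r\tau}$ is replaced by $e^{-q\tau}$. Adding the two lines proves \eqref{key1}. By \eqref{equity} and Lemma \ref{lem:comp} with $h=H_b$, the right-hand side of \eqref{key1} is at most $\E_0[H_b(Ve^{I_q});\ee_q<\tau]$. On this event $b\le Ve^{I_q}\le V$, which gives \eqref{key2}.
\end{proof}

\begin{prop}\label{prop:max}
Every admissible $\tau$ satisfies $\tau\le\tau^*$ almost surely.
\end{prop}
\begin{proof}
Let $b$ be the supremum of those $b'\in[0,V_B^*]$ for which $\tau\le\tau_{b'}$ almost surely; this set contains $0$. For $b>0$ we have $\tau_{b'}\downarrow\tau_b$ as $b'\uparrow b$. Hence $\tau\le\tau_b$.

Suppose that $b<V_B^*$. By Lemma \ref{lem:H}, there is $b'\in(b,V_B^*)$ with $H_b(b')<0$. Put $\sigma:=\tau_{b'}$. On $\{\sigma<\tau\}$ we have $b\le V_\sigma\le b'$, so \eqref{key2} gives $\Eq_\sigma(\tau)<0$. Since $\tau$ is admissible, this event is null. Thus $\tau\le\tau_{b'}$, contrary to the choice of $b$.
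\end{proof}

\begin{prop}\label{prop:opt}
Every admissible $\tau$ satisfies $\Eq_0(\tau)\le\Eq(V;V_B^*)$ and $\V_0(\tau)\le\V(V;V_B^*)$. If the first inequality is an almost sure equality, then $V_\tau=V_B^*$ on $\{\tau<\tau^*\}$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:max}, $\tau\le\tau^*$, and there is nothing to prove when $\tau^*=0$. Otherwise, apply Lemma \ref{lem:key} with $\sigma=0$ and $b=V_B^*$. On $\{\tau<\tau^*\}$ we have $V_\tau\ge V_B^*$. By Proposition \ref{prop:feas}, $\Eq(V_\tau;V_B^*)$ is non-negative there, and it is positive unless $V_\tau=V_B^*$.
\end{proof}

Propositions \ref{prop:feas}--\ref{prop:opt} together give our main result.

\begin{theo}\label{thm:main}
Let $X$ be any \lev process, observed as in \textup{(C)} or \textup{(R)}, and let $V_B^*$ be given by \eqref{f} and \eqref{VB}. Then $V_B^*$ is the lowest feasible barrier. For every initial value $V>0$, the time $\tau^*$ is the largest admissible time, and it maximizes both the equity value and the firm value over all admissible times.
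\end{theo}

\begin{remark}\label{rem:window}
We have $V_B^*\ne\hV$ exactly when
\begin{equation}\label{window}
w\,\frac{k_0}{r}<\frac cq\le\frac{k_0}r .
\end{equation}
In the model of \cite{MPY}, this requires $V_T=0$. The first inequality in \eqref{window} is then the condition $K>0$ (or $K_\lambda>0$) of that paper, under which the positive root $\hV$ is declared optimal among all $V_B\ge0$. By the second inequality, however, $\Eq(V;0)=V+k_0/r-c/q>0$ for all $V$. So the barrier $0$ is feasible, and at $V=\hV$ it beats $\hV$, whose equity value is zero. The argument in \cite{MPY} that excludes lower barriers covers only positive ones.

The range \eqref{window} requires a high coupon rate, but it is not empty. For example, take case (C), a Brownian motion with drift $-0.015$ and volatility $0.2$, and $r=0.075$, $m=0.2$, $\kappa=0.35$, $\rho=0.75$. Then $k_0/r=3.5P$, $c/q\approx3.45P$ and $w\approx0.48$.
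\end{remark}

\section{Equilibrium bankruptcy policies}\label{sec:eq}

We now let the shareholders choose the bankruptcy time while taking the price of new debt as given, as proposed in \cite{DV}.

\begin{assum}\label{ass:mart}
In this section, $\E[e^{X_1}]=e^{r-\delta}$ for some payout rate $\delta>0$.
\end{assum}

\subsection{Formulation of the game}
A \emph{policy} is a progressively measurable random set $\Gamma\subset\T$. Under $\Gamma$, a firm that is alive at time $\sigma$ goes bankrupt at the decision time
\[
\gamma(\sigma):=\inf\{t\ge\sigma:t\in\Gamma\}.
\]
Note that $\gamma(\gamma(\sigma))=\gamma(\sigma)$. The barrier policies are $\Gamma_b:=\{t\in\T:V_t<b\}$ for $b\in[0,\infty]$, and for them we write $\tau_b(\sigma)$ in place of $\gamma(\sigma)$.

Let $\D^\Gamma_t$ and $\Eq^\Gamma_t$ be optional versions of $\D_t(\gamma(t))$ and $\Eq_t(\gamma(t))$. If bondholders anticipate $\Gamma$, new issues raise money at rate $m\D_t^\Gamma$. Shareholders who go bankrupt at a decision time $\zeta\ge\sigma$ therefore receive
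\[
U^\Gamma_\sigma(\zeta):=\E_\sigma\int_\sigma^\zeta e^{-r(t-\sigma)}\pi_t\,dt,\qquad \pi_t:=\delta V_t+k(V_t)-c+m\D^\Gamma_t .
\]

\begin{mydef}[Equilibrium]\label{def:eq}
A policy $\Gamma$ is an \emph{equilibrium} if $U^\Gamma_\sigma(\zeta)\le U^\Gamma_\sigma(\gamma(\sigma))$ for every stopping time $\sigma$ and every decision time $\zeta\ge\sigma$.
\end{mydef}

By the strong Markov property, this includes every Markov policy that is a best response to itself from all initial values. It also allows dependence on the past and on public randomization.

\subsection{A monotone form of the payoff}
Set
\[
g_1(v):=\eta\delta v+k(v)\ge0,\qquad g_2(v):=(1-\eta)(\delta+m)v-c .
\]
For $p\in\{r,q\}$ and stopping times $\sigma\le\tau$, Assumption \ref{ass:mart} gives
\[
V_\sigma-\E_\sigma[e^{-p(\tau-\sigma)}V_\tau]=(p-r+\delta)\,\E_\sigma\int_\sigma^\tau e^{-p(t-\sigma)}V_t\,dt .
\]
Hence $\Eq^\Gamma_t=A^\Gamma_t+B^\Gamma_t$ and $\D^\Gamma_t=(1-\eta)V_t-B^\Gamma_t$, where
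\[
A^\Gamma_t:=\E_t\int_t^{\gamma(t)}e^{-r(s-t)}g_1(V_s)\,ds,\qquad B^\Gamma_t:=\E_t\int_t^{\gamma(t)}e^{-q(s-t)}g_2(V_s)\,ds .
\]
In particular, $\pi_t=(g_1+g_2)(V_t)-mB^\Gamma_t$. The process $B^\Gamma$ need not be monotone in $\Gamma$, because $g_2$ may change sign. The process $A^\Gamma$, on the other hand, increases when bankruptcy is postponed. We therefore work with
\[
\tU^\Gamma_\sigma(\zeta):=\E_\sigma\int_\sigma^\zeta e^{-q(t-\sigma)}(\pi_t+m\Eq_t^\Gamma)\,dt=\E_\sigma\int_\sigma^\zeta e^{-q(t-\sigma)}\big((g_1+g_2)(V_t)+mA^\Gamma_t\big)\,dt .
\]
All the processes above are bounded by a constant times $1+V_t$, which justifies the uses of Fubini's theorem below.

\begin{lemma}\label{lem:equiv}
For any policy, $U^\Gamma_\sigma(\gamma(\sigma))=\tU^\Gamma_\sigma(\gamma(\sigma))=\Eq^\Gamma_\sigma$. Moreover, $\Gamma$ is an equilibrium if and only if
\begin{equation}\label{tilde}
\tU^\Gamma_\sigma(\zeta)\le\Eq^\Gamma_\sigma\quad\text{for all decision times }\sigma\le\zeta .
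\end{equation}
\end{lemma}
\begin{proof}
We drop the superscript $\Gamma$. For $t\in[\sigma,\gamma(\sigma))$ we have $\gamma(t)=\gamma(\sigma)$. With $\Delta_t:=e^{-r(t-\sigma)}-e^{-q(t-\sigma)}$, Fubini's theorem then gives
\begin{align*}
\E_\sigma\int_\sigma^{\gamma(\sigma)}me^{-q(t-\sigma)}A_t\,dt&=\E_\sigma\int_\sigma^{\gamma(\sigma)}\Delta_t\,g_1(V_t)\,dt,\\
\E_\sigma\int_\sigma^{\gamma(\sigma)}me^{-r(t-\sigma)}B_t\,dt&=\E_\sigma\int_\sigma^{\gamma(\sigma)}\Delta_t\,g_2(V_t)\,dt .
\end{align*}
The first assertion follows.

Let $\Gamma$ be an equilibrium. For stopping times $\sigma\le\sigma'$,
\[
\Eq_\sigma\ge U_\sigma(\gamma(\sigma'))=\E_\sigma\Big[\int_\sigma^{\sigma'}e^{-r(t-\sigma)}\pi_t\,dt+e^{-r(\sigma'-\sigma)}\Eq_{\sigma'}\Big].
\]
Take $\sigma'=\zeta\wedge(\sigma+u)$ and integrate over $u>0$ against $me^{-mu}du$. This yields
\[
\Eq_\sigma\ge\tU_\sigma(\zeta)+\E_\sigma[e^{-q(\zeta-\sigma)}\Eq_\zeta].
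\]
Since $\Eq_\zeta\ge U_\zeta(\zeta)=0$, we obtain \eqref{tilde}.

Conversely, assume \eqref{tilde}. It extends to every stopping time $\sigma\le\zeta$. Indeed, if $\sigma'$ is the first time in $\T\cap[\sigma,\infty)$, then $\zeta\ge\sigma'$ and $\gamma(\sigma)=\gamma(\sigma')$, so that $\Eq_\sigma-\tU_\sigma(\zeta)=\E_\sigma[e^{-q(\sigma'-\sigma)}(\Eq_{\sigma'}-\tU_{\sigma'}(\zeta))]\ge0$. By Fubini's theorem again,
\[
\E_\sigma\int_\sigma^\zeta me^{-r(t-\sigma)}\tU_t(\zeta)\,dt=\E_\sigma\int_\sigma^\zeta\Delta_t\,(\pi_t+m\Eq_t)\,dt .
\]
Therefore
\[
\Eq_\sigma-U_\sigma(\zeta)=\Eq_\sigma-\tU_\sigma(\zeta)+\E_\sigma\int_\sigma^\zeta me^{-r(t-\sigma)}\big(\Eq_t-\tU_t(\zeta)\big)\,dt\ge0 .\qedhere
\]
\end{proof}

Next we compute the payoff of one barrier when another is anticipated. For $b\in[0,\infty]$ and $v>0$, let
\[
G_b(v):=\beta(v)+\frac1r\E[g_1(ve^Y);ve^Z\ge b].
\]
This is finite, because $\E[e^{I_q}]\,\E[e^Y]=\E[e^{X_{\ee_r}}]=r/\delta$. Since $\Prob(Z=\infty)>0$, the function $G_b$ is strictly increasing and tends to infinity.

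\begin{lemma}\label{lem:G}
We have $G_b(v)=H_b(v)$ for $v\ge b$. For every decision time $\sigma$ and every $b'\in[0,\infty)$,
\begin{equation}\label{reply}
\tU^{\Gamma_b}_\sigma(\tau_{b'}(\sigma))=\E[G_b(ve^{I_q});ve^{I_q}\ge b']\Big|_{v=V_\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\E[e^{I_r}]\,\E[e^{S_r}]=r/\delta$, we have $a(v)=r^{-1}\E[g_1(ve^{S_r})]$. For $v\ge b$, the events $\{ve^Z\ge b\}$ and $\{ve^J\ge b\}$ coincide. The first assertion thus follows from \eqref{coupling} and the independence of $J$ and $S_r$.

For \eqref{reply}, take $\sigma=0$. The term $g_2$ contributes $B(V;b')$, which is given by \eqref{AB}. Splitting according to whether $\ee_r<\ee_m$ or not, we find
\begin{align*}
\E\int_0^{\tau_{b'}}e^{-qt}\big(g_1(V_t)+mA_t^{\Gamma_b}\big)dt&=\frac1r\E\big[g_1(V_{\ee_r});\ \ee_q<\tau_{b'},\ V_t\ge b\text{ for all }t\in\T\cap[\ee_m,\ee_r]\big]\\
&=\frac1r\E\big[g_1(Ve^{I_q+Y});\ Ve^{I_q}\ge b',\ Ve^{I_q+Z}\ge b\big].
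\end{align*}
It remains to use the independence of $I_q$ and $(Z,Y)$.
\end{proof}

\subsection{Existence and uniqueness}
For $b\in(0,\infty)$ we have
\begin{equation}\label{fcirc}
\begin{split}
f(b)=G_b(b)&=\beta(b)+r^{-1}\E[g_1(be^Y);Z\ge0],\\
f^\circ(b):=G_b(b-)&=\beta(b)+r^{-1}\E[g_1((be^Y)-);Z>0].
\end{split}
\end{equation}
The function $f^\circ$ is left-continuous and strictly increasing, tends to infinity, and satisfies $f^\circ\le f$. Hence
\[
V_B^\circ:=\sup\{b>0:f^\circ(b)\le0\}\qquad(\sup\emptyset:=0)
\]
is finite, and $V_B^*\le\hV\le V_B^\circ$.

\begin{prop}\label{prop:exist}
The policy $\Gamma_b$ is an equilibrium for $b=V_B^*$ and for every $b\in[\hV,V_B^\circ]$.
\end{prop}
\begin{proof}
If such a $b$ is positive, then $f^\circ(b)\le0\le f(b)$. If it is zero, then $V_B^*=0$ and $G_0=H_0\ge0$. In both cases $G_b\le0$ on $(0,b)$ and $G_b(v)\ge0$ for $v\ge b$.

By \eqref{reply} with $b'=0$, the payoff of never stopping is $u(V)$, where $u(v):=\E[G_b(ve^{I_q})]$. Let $\zeta$ be a decision time. Regeneration and Lemma \ref{lem:comp}, applied with barrier $0$ and $h=G_b$, give
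\begin{align*}
\tU^{\Gamma_b}_0(\zeta)&=u(V)-\E_0[e^{-q\zeta}u(V_\zeta)]\le\E_0[G_b(Ve^{I_q});\ee_q<\zeta]\\
&\le\E[G_b(Ve^{I_q});Ve^{I_q}\ge b]=\Eq(V;b).
\end{align*}
The same holds from every decision time, so Lemma \ref{lem:equiv} applies.
\end{proof}

\begin{prop}\label{prop:sandwich}
Every equilibrium satisfies $\gamma(0)\le\tau^*$, and $V_{\gamma(0)}\le V_B^\circ$ on $\{\gamma(0)<\infty\}$.
\end{prop}
\begin{proof}
Let $\sigma$ be a decision time. On $\{\sigma<\gamma(0)\}$ we have $\Eq_\sigma(\gamma(0))=\Eq^\Gamma_\sigma\ge U^\Gamma_\sigma(\sigma)=0$. So $\gamma(0)$ is admissible, and the first assertion follows from Proposition \ref{prop:max}.

Let $\mathcal B$ be the set of $b\in(0,\infty]$ such that $V_{\gamma(\sigma)}<b$ almost surely on $\{\gamma(\sigma)<\infty\}$, for every stopping time $\sigma$. It is an interval that contains $\infty$. We claim that
\begin{equation}\label{step}
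b\in\mathcal B\ \text{ and }\ G_b(v)>0\quad\Longrightarrow\quad(v,\infty]\subset\mathcal B .
\end{equation}
Indeed, if $b\in\mathcal B$, then $\gamma(t)\ge\tau_b(t)$ almost surely for each $t$, and therefore $A^\Gamma_t\ge A_t^{\Gamma_b}$. Fix a stopping time $\sigma$ and put $\sigma':=\gamma(\sigma)$. As $\gamma(\sigma')=\sigma'$, Lemma \ref{lem:equiv} gives
\[
0=\Eq^\Gamma_{\sigma'}\ge\tU^\Gamma_{\sigma'}(\tau_v(\sigma'))\ge\tU^{\Gamma_b}_{\sigma'}(\tau_v(\sigma')).
\]
By \eqref{reply} and \eqref{pos}, the last term is positive on $\{V_{\sigma'}>v\}$. Hence $V_{\sigma'}\le v$, which proves \eqref{step}.

Taking $b=\infty$ in \eqref{step} shows that $b_0:=\inf\mathcal B$ is finite. Suppose that $b_0>V_B^\circ$. Then $f^\circ(b_0)>0$, so $G_{b_0}(\theta b_0)>0$ for some $\theta\in(0,1)$. Choose $b\in(b_0,b_0/\theta)$, so that $b\in\mathcal B$. The expression
\[
G_b(\theta b)=\beta(\theta b)+r^{-1}\E[g_1(\theta be^Y);\theta e^Z\ge1]
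\]
is non-decreasing in $b$, and is therefore positive. Now \eqref{step} gives $b_0\le\theta b<b_0$, a contradiction. Hence $b_0\le V_B^\circ$.
\end{proof}

The two bounds meet under the condition
\begin{equation}\label{diffuse}
\mu(\{y=0\})=0 .
\end{equation}
In case (C), it says that $X$ is not a compound Poisson process (the zero process being counted as one). In case (R), it says that $\Prob(X_{T_n}=0)=0$ for all $n\ge1$.

\begin{theo}\label{thm:eq}
Suppose that Assumption \ref{ass:mart} and \eqref{diffuse} hold, and let $\eta\in[0,1]$ be arbitrary.
\begin{enumerate}[(i)]
\item If \eqref{window} does not hold, then $\Gamma_{V_B^*}$ is an equilibrium, and it is unique up to the decision taken at the level $V_B^*$ itself: every equilibrium satisfies
\[
\inf\{t\in\T:V_t\le V_B^*\}\le\gamma(0)\le\inf\{t\in\T:V_t<V_B^*\}\quad\text{a.s.}
\]
If, in addition, $V\ne V_B^*$ and $X_t$ has no atoms for any $t>0$, then $\gamma(0)=\tau^*$ almost surely.
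\item If \eqref{window} holds, the equilibrium is not unique. Both never going bankrupt and the barrier $\hV>0$ are equilibria.
\end{enumerate}
\end{theo}
\begin{proof}
By Lemma \ref{lem:WH}(iv) and \eqref{fcirc}, $f^\circ(b)=f(b-)$ for all $b>0$, so $V_B^\circ=\hV$. Outside the range \eqref{window} we also have $\hV=V_B^*$. Part (ii) and the first statement of (i) now follow from Propositions \ref{prop:exist} and \ref{prop:sandwich}.

If the variables $X_t$ have no atoms, neither does the \lev measure of $I_q$ in \eqref{spitzer}. Then $I_q$ has no atom outside $0$: this is clear if that measure is finite, and otherwise it follows from (F3) in Appendix \ref{app:review}. On $\{\gamma(0)<\ee_q<\tau^*\}$ we have $Ve^{I_q}=V_B^*$. So this event is null when $V\ne V_B^*$, which means that $\gamma(0)=\tau^*$.
\end{proof}

\begin{remark}
For geometric Brownian motion, Theorem \ref{thm:eq}(i) is the uniqueness with positive recovery conjectured in \cite{DV}, with equilibria understood as in Definition \ref{def:eq}. It applies whenever the perpetual tax shield $k_0/r$ is worth less than the riskless debt $c/q$. Part (ii) shows that some restriction of this kind is necessary.

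Condition \eqref{diffuse} cannot be dropped either. If $X$ is a compound Poisson process in case (C), then $\Prob(Z=0)>0$. If also $k$ is a positive constant and $\hV>0$, then $f^\circ$ and $f$ are continuous and $f^\circ<f$. Hence $\hV<V_B^\circ$, and Proposition \ref{prop:exist} gives a continuum of barrier equilibria.
\end{remark}

\section{Two-stage problem}\label{sec:two}

We now choose the face value $P$ so as to maximize the firm value $\V(V;V_B^*(P),P)$, where the dependence on $P$ is made explicit. Assumption \ref{ass:mart} is no longer needed.

\begin{assum}
As in \cite{CK,PPSY,MPY}, there is no tax cutoff in this section: $k\equiv\kappa\rho P$ with $\kappa>0$.
\end{assum}

We call $h:(0,\infty)\to[0,\infty)$ \emph{log-convex} if $h(\theta x+(1-\theta)y)\le h(x)^\theta h(y)^{1-\theta}$ for all $x,y>0$ and $\theta\in(0,1)$. The zero function is allowed. The following lemma is proved in Appendix \ref{app:DFR}.

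\begin{lemma}\label{lem:DFR}
Suppose that the observations are continuous or Poissonian, and that $z\mapsto\Pi(-\infty,-z)$ is log-convex. Then $z\mapsto\Prob(I_r<-z)$ is log-convex.
\end{lemma}

\begin{theo}\label{thm:two}
\begin{enumerate}[(i)]
\item \textbf{First stage.} If $\kappa\rho/r\ge(\rho+m)/q$, then $V_B^*(P)=0$ and the firm value is $V+\kappa\rho P/r$. Otherwise $V_B^*(P)=\epsilon P$, where
\begin{equation}\label{eps}
\epsilon:=\frac{(\rho+m)/q-w\kappa\rho/r}{(1-\eta)/\E[e^{I_q}]+w\eta/\E[e^{I_r}]}>0 .
\end{equation}
\item \textbf{Second stage.} Suppose that $\kappa\rho/r<(\rho+m)/q$, that the hypotheses of Lemma \ref{lem:DFR} hold, and that $X$ is not non-decreasing. Then $P\mapsto\V(V;V_B^*(P),P)$ is strictly concave on $(0,V/\epsilon]$ and has a unique maximizer over $P>0$.
\end{enumerate}
\end{theo}
\begin{proof}
Part (i) follows from \eqref{f} and \eqref{VB}.

For (ii), let $\Psi(z):=\Prob(-I_r\le z)$. By Lemma \ref{lem:DFR}, $1-\Psi$ is log-convex. It is not identically zero, so it is positive and convex, and it tends to zero. Hence $\Psi$ is strictly increasing and concave on $[0,\infty)$. For $P\le V/\epsilon$ and $z:=\log(V/(\epsilon P))$, formula \eqref{AB} gives
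\[
\V(V;\epsilon P,P)=(1-\eta)V+\frac{\eta V}{\E[e^{I_r}]}\int_{[0,z]}e^{-y}\,\Psi(dy)+\frac{\kappa\rho P}r\Psi(z).
\]
This is continuous on $(0,V/\epsilon]$ and locally absolutely continuous in the interior. Its derivative in $P$ is almost everywhere equal to
\[
\frac{\kappa\rho}r\Psi(z)-\Big(\frac{\kappa\rho}r+\frac{\eta\epsilon}{\E[e^{I_r}]}\Big)\Psi'(z),
\]
which is strictly increasing in $z$ and so strictly decreasing in $P$. As $P\downarrow0$, the firm value tends to $V$ and the derivative tends to $\kappa\rho/r>0$. So there is a unique maximizer in $(0,V/\epsilon]$, and the maximum exceeds $V$. For $P>V/\epsilon$ the firm value is $(1-\eta)V$.
\end{proof}

Nothing is assumed here about the positive jumps. The hypothesis covers the absence of negative jumps \cite{MPY}, exponential negative jumps \cite{CK}, and completely monotone \lev densities \cite{PPSY}. Concavity does need some hypothesis: if $-X$ is a Poisson process, then $\Psi$ has jumps and the firm value is discontinuous in $P$.

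\section{Examples}\label{sec:ex}

\subsection{Explicit barriers}
Let $\phi_p(\theta):=\E[\exp(\theta\inf_{t\le\ee_p}X_t)]$ for $p>0$. For Poisson observations with rate $\lambda$,
\begin{equation}\label{mulambda}
\mu(dt,dy)=(1-e^{-\lambda t})\,t^{-1}\Prob(X_t\in dy)\,dt,
\end{equation}
so that $\E[e^{\theta I_p}]=\phi_p(\theta)/\phi_{p+\lambda}(\theta)$; compare \cite{AI}. By \eqref{w} and \eqref{eps}, the barrier without tax cutoff is explicit in both models as soon as the single factor $\phi_p$ is known.

For a spectrally positive process, $\phi_p(\theta)=\Phi(p)/(\Phi(p)+\theta)$, with $\Phi$ as in \cite{MPY}. Then $w=\Phi(r)/\Phi(q)$ under continuous observations, and
\[
w=\frac{\Phi(r)\Phi(q+\lambda)}{\Phi(q)\Phi(r+\lambda)}
\]
under Poisson observations. Formula \eqref{eps} reduces to the constants $K/C$ and $K_\lambda/C_\lambda$ of \cite{MPY}. More generally, suppose that $\phi_p(\theta)=R(\theta)\prod_{i=1}^n\xi_i(p)/(\xi_i(p)+\theta)$ with $R$ independent of $p$, as happens for two-sided phase-type jump diffusions \cite{AAP}. Then $w=\prod_i\xi_i(r)/\xi_i(q)$ under continuous observations.

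\subsection{Frequent observations}
The following convergence was observed numerically in \cite{PPSY,MPY}.

\begin{prop}
For any \lev process, the optimal barrier under Poisson observations converges, as $\lambda\to\infty$, to the optimal barrier under continuous observations.
\end{prop}
\begin{proof}
By \eqref{mulambda} and monotone convergence in \eqref{spitzer} and \eqref{w}, the constant $w$ and the laws of $I_r$ and $I_q$ converge to their counterparts in case (C). So does the law of $S_r$, whose characteristic function is that of $X_{\ee_r}$ divided by that of $I_r$. Hence $f(v)$ converges for all but countably many $v$. The limit is strictly increasing, so $\hV$ converges. The case distinction in \eqref{VB} does not depend on $\lambda$.
\end{proof}

\subsection{Debt with a fixed maturity}
In the original model \cite{LT}, all bonds are issued with the same maturity $M$, so the remaining maturities are uniform on $[0,M]$. Theorem \ref{thm:main} does not extend to this profile, even for barriers and without jumps.

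\begin{prop}
Consider the fixed-maturity model in case \textup{(C)}, with $X$ a non-degenerate Brownian motion with drift, $\rho=r$ and $k\equiv\kappa\rho P$. For all sufficiently small $\eta,\kappa>0$, no feasible barrier is optimal for all initial values.
\end{prop}
\begin{proof}
For $V>b>0$ put $z:=\log(V/b)$ and $\varphi(z):=\E[e^{-r\tau_b}(1-\tau_b/M)^+]$. A unit bond with maturity $t$ is worth $1-(1-(1-\eta)b/P)\E[e^{-r\tau_b};\tau_b\le t]$. Averaging over $t\in[0,M]$ gives
\begin{equation}\label{fixed}
\Eq(V;b)=V-P+(P-(1-\eta)b)\varphi(z)+\kappa P(1-\E[e^{-r\tau_b}])-\eta b\,\E[e^{-r\tau_b}].
\end{equation}
For some $C>0$ we have $1-\varphi(z)\le Cz$, because $1-e^{-rt}(1-t/M)^+$ is at most a constant times $1-e^{-t}$ and $\E[e^{-\tau_b}]$ is exponential in $z$. Thus, for $b<P$,
\[
\Eq(V;b)\ge V-b-C(P-(1-\eta)b)z .
\]
Fix $b_1<b_2<P$ with $C(P-b_1)<b_1$. Since $V-b>bz$, for small $\eta$ we get $\Eq(V;b_i)>0$ whenever $V>b_i$, for $i=1,2$. So both barriers are feasible, and any $b>b_1$ is beaten by $b_1$ at $V\in(b_1,b)$.

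The inverse Gaussian density of $\tau_b$ shows that $\varphi(z+h)/\varphi(z)\to0$ as $z\to\infty$, for each $h>0$. Hence we can fix $V>b_2$ such that $(P-b_2)\varphi(z_2)>P\varphi(z_1)$, where $z_i:=\log(V/b_i)$. By \eqref{fixed}, for all $b\in[0,b_1]$,
\[
\Eq(V;b_2)-\Eq(V;b)\ge(P-b_2)\varphi(z_2)-P\varphi(z_1)-(\eta+\kappa)P .
\]
This is positive when $\eta$ and $\kappa$ are small.
\end{proof}

\section{Concluding Remarks}\label{sec:final}

With an exponential maturity profile, the bankruptcy problem has the same solution for every \lev process and for continuous and renewal observations: the barrier \eqref{VB} is optimal among all admissible times. Under Assumption \ref{ass:mart} and \eqref{diffuse}, it is also the only equilibrium precisely when \eqref{window} fails.

Several questions remain. In the range \eqref{window} we have found the extreme equilibria, but we have not described those in between. The two-stage problem has been solved only without a tax cutoff. It would also be of interest to combine two-sided jumps with the non-proportional bankruptcy costs of \cite{SY}.

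\appendix
\section{Review of known results}\label{app:review}

\begin{itemize}
\item[(F1)] (\cite[Section 45]{Sato}.) For any \lev process and $p>0$, the variables $\inf_{t\le\ee_p}X_t$ and $X_{\ee_p}-\inf_{t\le\ee_p}X_t$ are independent. They are infinitely divisible, with no drift or Gaussian part. Their \lev measures are the restrictions of $\int_0^\infty t^{-1}e^{-pt}\Prob(X_t\in dy)\,dt$ to $(-\infty,0)$ and $(0,\infty)$, respectively.
\item[(F2)] (\cite[Chapter XVIII]{Feller}.) Let $W$ be a random walk with $W_0=0$, and let $N$ be independent of $W$ with $\Prob(N\ge n)=s^n$, $s\in(0,1)$. Then the same statements hold for $\min_{n\le N}W_n$ and $W_N-\min_{n\le N}W_n$, with the measure $\sum_{n\ge1}n^{-1}s^n\Prob(W_n\in dy)$.
\item[(F3)] (\cite[Theorem 27.4]{Sato}.) An infinitely divisible law on $\mathbb R$ with infinite \lev measure has no atoms.
\item[(F4)] (\cite{Shanthikumar}.) The sum of an independent geometric number of i.i.d.\ positive variables with a log-convex tail (decreasing failure rate) has a log-convex tail.
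\end{itemize}

\section{Proofs}
\subsection{Proof of Lemma \ref{lem:WH}}\label{app:WH}
In case (C), part (i) is (F1). On $\{\ee_r<\ee_m\}$ we have $(Z,Y)=(\infty,S_q)$. On the complementary event,
\begin{equation}\label{ZY}
(Z,Y)=(S_q+I',\,S_q+X'),
\end{equation}
where $(I',X')$ is a copy of $(I_r,X_{\ee_r})$ formed from the increments after $\ee_m$. The event and this copy are independent of $(I_q,S_q)$. Hence $(Z,Y)$ is independent of $I_q$.

In case (R), let $N:=\max\{n:T_n\le\ee_p\}$ and $s:=\E[e^{-pT_1}]$. Let $\Theta$ denote the data shifted to time $T_N$. These consist of the shifted pair $(X,\T)$ and of $\ee_r-T_N$, together with $\ee_m-T_N$ when $p=q$. By regeneration and lack of memory, for bounded measurable $F_1$ and $F_2$,
\[
\E[F_1(X_{T_1},\dots,X_{T_n})F_2(\Theta);N=n]=\E[e^{-pT_n}F_1(X_{T_1},\dots,X_{T_n})]\;\E[F_2(\Theta);N=0].
\]
So $(X_{T_n})_{n\le N}$ is independent of $\Theta$, and it is distributed as the killed walk in (F2) with step law
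\begin{equation}\label{steplaw}
s^{-1}\E[e^{-pT_1};X_{T_1}\in dy].
\end{equation}
For this walk, $s^n\Prob(W_n\in dy)=\E[e^{-pT_n};X_{T_n}\in dy]$. The variable $S_p$, and the pair $(Z,Y)$ when $p=q$, are functions of $X_{T_N}-I_p$ and $\Theta$. Thus (F2) gives (i) and the independence of $I_q$ and $(Z,Y)$.

In both cases, \eqref{coupling} shows that $I_q$ is independent of $(J,S_r)$, while $I_q+J$ is independent of $S_r$. For $\theta\ge0$ and real $u$, we therefore have
\[
\E[e^{\theta I_q}]\,\E[e^{\theta J+iuS_r}]=\E[e^{\theta I_r+iuS_r}]=\E[e^{\theta I_q}]\,\E[e^{\theta J}]\,\E[e^{iuS_r}].
\]
This completes (ii). Letting $\theta\to\infty$ in $\E[e^{\theta J}]=\E[e^{\theta I_r}]/\E[e^{\theta I_q}]$ gives \eqref{w}, and $w\ge\Prob(\ee_r<\ee_m)=r/q$.

It remains to prove (iv). In case (R), $Z=0$ almost surely forces $X_{T_i}=X_{T_j}$ for some $i<j$, and this has probability zero. In case (C), by \eqref{ZY} and (F1), the law of $Z$ given $\ee_m<\ee_r$ is infinitely divisible. Its \lev measure has mass at least $\int_0^\infty t^{-1}e^{-qt}\Prob(X_t\ne0)\,dt=\infty$, so (F3) applies. \qed

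\subsection{Proof of Lemma \ref{lem:DFR}}\label{app:DFR}
Log-convexity is preserved by the shifts $h\mapsto h(\cdot+y)$ with $y\ge0$, by pointwise limits and, by H\"older's inequality, by sums and mixtures.

(i) Consider the killed walk in (F2), and suppose that $h(z):=\Prob(W_1<-z)$ is log-convex. The variable $-\min_{n\le N}W_n$ is the sum of a geometric number, possibly zero, of i.i.d.\ strict descending ladder heights. Their tail is proportional to
\[
\sum_{n\ge0}s^{n+1}\E[h(z+W_n);W_1\ge0,\dots,W_n\ge0],
\]
which is log-convex. By (F4), so is $z\mapsto\Prob(\min_{n\le N}W_n<-z)$.

(ii) In case (C), step (i) proves the lemma for compound Poisson processes, with any rate $p>0$ in place of $r$. The conclusion is stable under convergence in law of \lev processes, because such convergence holds in the Skorokhod space and so implies convergence in law of $\inf_{t\le\ee_p}X_t$.

A Brownian motion with drift is a limit of compound Poisson processes with exponential jumps in both directions. Since sums preserve log-convexity, the lemma holds whenever $\Pi$ is finite. For general $\Pi$, restrict $\Pi$ to $\{|y|>1/n\}$ and move its negative part towards the origin by $1/n$. Keep the other terms of the L\'evy-Khintchine formula, written with a continuous truncation function. The new \lev measure is finite and has the log-convex left tail $\Pi(-\infty,-z-1/n)$. These processes converge in law to $X$, by dominated convergence.

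(iii) For Poisson observations, the step law \eqref{steplaw} with $p=r$ is the law of $X_{\ee_{r+\lambda}}$. By (F1), this variable is the sum of $\inf_{t\le\ee_{r+\lambda}}X_t$ and an independent non-negative variable. By (ii), its left tail is a mixture of shifts of a log-convex function. Step (i) now completes the proof. \qed

\end{document}
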